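# A short proof of the limit theorem for distance covariance of long-range dependent time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betken and Dehling determined the asymptotic distribution of the Hilbert space-valued process underlying the empirical distance covariance of two independent long-range dependent time series. Depending on the memory of the series, the limit is Gaussian or is given by a double Wiener–Itô integral. We prove both statements by an elementary argument, based on the factorization of moments under independence and on Hölder's inequality. The only distributional limit theorems we need are the central limit theorem for $m$-dependent vectors and the method of moments. No limit theorem for Gaussian functionals, tightness criterion or convergence result for spectral measures is used. The argument also extends the non-central limit from Gaussian to subordinated Gaussian observations.

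## 1. Introduction

Suppose that we observe $n$ consecutive values of two stationary time series $(X_j)$ and $(Y_j)$ and wish to know whether the series are independent. One may compare the joint empirical characteristic function with the product of its marginals. The squared norm of their difference in $L^2(\mathbb R^2,s^{-2}t^{-2}\,ds\,dt)$ is the empirical distance covariance of Székely, Rizzo and Bakirov (2007), who obtain its limit distribution for i.i.d. pairs. Davis et al. (2018) and Kroll (2022) treat mixing sequences.

Betken and Dehling (2021, Theorem 2.1) analyze this difference for independent, long-range dependent, subordinated Gaussian series. They split it into two summands. For the first, they derive a Hilbert space-valued non-central limit theorem from the results of Dobrushin and Major (1979) and Taqqu (1979). For the second, they distinguish two regimes. In the Gaussian regime they combine the extension by Arcones (1994) of the theorem of Breuer and Major (1983) with a convergence criterion of Cremers and Kadelka (1986). In the non-Gaussian regime they use bivariate Hermite expansions and the limit theory for vector-valued random spectral measures of Major (2020).

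General Hilbert space-valued limit theorems have appeared since. Düker and Zoubouloglou (2024) prove a Breuer–Major theorem that covers the leading term in the Gaussian regime. It rests on an infinite-dimensional fourth moment theorem from Malliavin–Stein theory. Düker, Ruiz-Medina and Zoubouloglou (2026) prove a non-central counterpart. They assume spectral densities that are asymptotic to a pure power at the origin, which the hypotheses of Betken and Dehling do not imply. Scalar products of long-memory sequences are studied by Nourdin and Zintout (2013) and Bai and Taqqu (2014); their limits include the non-symmetric Rosenblatt process of Maejima and Tudor (2012).

In this paper we prove the theorem of Betken and Dehling without any of these results. The statistic is bilinear in two independent processes, so its variance is the integral of a product of two covariances. Each process can therefore be simplified on its own. In the Gaussian regime we replace it by a finite-dimensional, $m$-dependent sequence, which yields normality and convergence in the Hilbert space in one step. In the non-Gaussian regime we replace it by its linear part. All higher moments then factorize in the same way as the variance, and a single application of Hölder's inequality shows that they converge.

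The devices we combine are classical. The coupling of a Gaussian process with an $m$-dependent one through the square root of a smoothed spectral density goes back to Malevich (1969) and Cuzick (1976). Giraitis and Surgailis (1990) apply $m$-dependent approximation to products of linear processes. Truncation of Hermite expansions is used by Breuer and Major (1983). Reduction to the leading Hermite term is due to Taqqu (1975), and the derivation of non-central limits for quadratic forms from their cumulants to Rosenblatt (1961) and Taqqu (1975). The decomposition (2.1) below is that of Betken and Dehling.

Section 2 introduces the notation, the main theorem and a limit theorem for bilinear forms. Section 3 describes the steps of the proof and states three auxiliary results. Appendix A lists the textbook facts we use, and Appendix B contains all proofs.

## 2. Main results

### 2.1. Basic notations and outline of approach

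Throughout, $(\xi_j)_{j\in\mathbb Z}$ and $(\eta_j)_{j\in\mathbb Z}$ are independent stationary Gaussian sequences with mean $0$, variance $1$ and autocovariances
$$\rho_\xi(k)=k^{-D_\xi}L_\xi(k),\qquad \rho_\eta(k)=k^{-D_\eta}L_\eta(k),\qquad k\ge1,$$
where $D_\xi,D_\eta\in(0,1)$ and $L_\xi,L_\eta$ are slowly varying. We observe $X_j=G_1(\xi_j)$ and $Y_j=G_2(\eta_j)$ for measurable $G_1,G_2$, and we assume $\mathrm E|X_1|<\infty$ and $\mathrm E|Y_1|<\infty$. The marginal characteristic functions are $\varphi_X$ and $\varphi_Y$. For a lag $0\le h<n$ put
$$\Delta_{n,h}(s,t)=\frac1{n-h}\sum_{j=1}^{n-h}e^{i(sX_j+tY_{j+h})}-\Big(\frac1{n-h}\sum_{j=1}^{n-h}e^{isX_j}\Big)\Big(\frac1{n-h}\sum_{j=1}^{n-h}e^{itY_{j+h}}\Big).$$

Let $\nu(ds)=s^{-2}ds$, let $\mathcal H$ be the complex space $L^2(\mathbb R,\nu)$, and write $(a\otimes b)(s,t)=a(s)b(t)$. Define
$$U_j(s)=e^{isX_j}-\varphi_X(s),\qquad V_j(t)=e^{itY_j}-\varphi_Y(t).$$
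If $X'$ is an independent copy of $X_1$, then
$$\sigma_U^2:=\mathrm E\|U_1\|^2=\mathrm E\int\frac{1-\cos (s(X_1-X'))}{s^2}\,ds=\pi\,\mathrm E|X_1-X'|<\infty,$$
and likewise $\sigma_V^2<\infty$. The proofs use the form of $\nu$ only here, so they apply equally to any finite measure $\nu$. With bars denoting averages over $1\le j\le n$,
$$\Delta_{n,0}=\frac1n\sum_{j=1}^nU_j\otimes V_j-\bar U\otimes\bar V.\tag{2.1}$$

Let $H_r$ be the Hermite polynomials, normalized to be orthonormal. We expand
$$U_j=\sum_{r\ge1}u_rH_r(\xi_j),\qquad V_j=\sum_{r\ge1}v_rH_r(\eta_j),$$
where $u_r=\mathrm E[U_1H_r(\xi_1)]\in\mathcal H$ and $\sum_r\|u_r\|^2=\sigma_U^2$, and similarly for $v_r$. For a stationary $\mathcal H$-valued sequence $A$, let $c_A(k)=\mathrm E\langle A_k,A_0\rangle$. Then $c_U=\sum_r\|u_r\|^2\rho_\xi^r$ by fact (F1) of Appendix A. Omitting the term $r=1$ gives $c_{U-u_1\xi}$. Hence
$$|c_U|\le\sigma_U^2|\rho_\xi|,\qquad |c_{U-u_1\xi}|\le\sigma_U^2\rho_\xi^2,\tag{2.2}$$
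and the corresponding bounds hold for $V$.

We use two bilinear maps, one for sequences and one for processes indexed by $(0,1]$:
$$S_n(A,B)=\frac1{\sqrt n}\sum_{j=1}^nA_j\otimes B_j,\qquad \operatorname{cov}(A,B)=\int_0^1A^\circ(\tau)\otimes B(\tau)\,d\tau,$$
where $A^\circ=A-\int_0^1A(\tau)\,d\tau$. Processes on $(0,1]$ are always measurable with bounded second moments. For real-valued processes, $\otimes$ is the ordinary product. The *kernel* of $A$ is $\kappa_A(\tau,\tau')=\mathrm E\langle A(\tau),A(\tau')\rangle$. The kernel of $A^\circ$ is $\kappa_A^\circ$, where
$$\kappa^\circ(\tau,\tau')=\kappa(\tau,\tau')-\int_0^1\kappa(\tau,z)\,dz-\int_0^1\kappa(z,\tau')\,dz+\iint\kappa .$$
The map $\kappa\mapsto\kappa^\circ$ is linear and has norm at most $4$ on $L^p=L^p((0,1]^2)$.

The following lemma controls the approximation errors in both regimes.

**Lemma 2.1.** *Let $A$ and $B$ be independent.*

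(a) *For square-integrable stationary sequences, $\mathrm E\|S_n(A,B)\|^2\le\|c_A\|_{\ell^2}\|c_B\|_{\ell^2}$.*

(b) *For processes on $(0,1]$ and $1/p+1/q=1$,*
$$\mathrm E\|\operatorname{cov}(A,B)\|^2=\iint\kappa_A^\circ\kappa_B\le4\|\kappa_A\|_p\|\kappa_B\|_q .$$

### 2.2. Main theorem

To describe the non-Gaussian limit, put
$$\mu_D(dx)=\frac{|x|^{D-1}\,dx}{2\Gamma(D)\cos(\pi D/2)}.$$
Let $Z_\xi$ and $Z_\eta$ be independent Hermitian Gaussian random measures on $\mathbb R$ with control measures $\mu_{D_\xi}$ and $\mu_{D_\eta}$. The double Wiener–Itô integral with respect to them is the linear isometry $I:L^2(\mu_{D_\xi}\otimes\mu_{D_\eta})\to L^2(P)$ determined by $I(a\otimes b)=\int a\,dZ_\xi\int b\,dZ_\eta$. For $D_\xi+D_\eta<1$ we set
$$\Lambda=I(K),\qquad K(x,y)=\frac{e^{ix}-1}{ix}\cdot\frac{e^{iy}-1}{iy}-\frac{e^{i(x+y)}-1}{i(x+y)}.$$
Square-integrability of $K$ is part of Proposition 3.3.

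**Theorem 2.1.** *Fix $h\ge0$. The following limits hold in distribution in $L^2(\mathbb R^2,\nu\otimes\nu)$.*

(i) *If $D_\xi,D_\eta\in(\frac12,1)$, then $\sqrt n\,\Delta_{n,h}\xrightarrow{\mathcal D}Z$, where $Z$ is a centered complex Gaussian process. With $f_{s,t}(X_j,Y_j)=U_j(s)V_j(t)$, it satisfies*
$$\mathrm E\big[Z(s,t)\overline{Z(s',t')}\big]=\sum_{k\in\mathbb Z}\mathrm E\big[f_{s,t}(X_1,Y_1)\overline{f_{s',t'}(X_{k+1},Y_{k+1})}\big],$$
$$\mathrm E\big[Z(s,t)Z(s',t')\big]=\sum_{k\in\mathbb Z}\mathrm E\big[f_{s,t}(X_1,Y_1)f_{s',t'}(X_{k+1},Y_{k+1})\big].$$

(ii) *If $D_\xi+D_\eta<1$, then*
$$n^{\frac{D_\xi+D_\eta}2}L_\xi^{-\frac12}(n)L_\eta^{-\frac12}(n)\,\Delta_{n,h}\xrightarrow{\mathcal D}-\Lambda\,u_1\otimes v_1 .$$
*For $G_1=G_2=\mathrm{id}$ we have $u_1(s)=v_1(s)=ise^{-s^2/2}$, so the limit is $\Lambda\,st\,e^{-(s^2+t^2)/2}$.*

**Remark 2.1.** This is Theorem 2.1 of Betken and Dehling (2021), with arbitrary $G_1,G_2$ admitted in (ii). Two details of their printed statement need correction.

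(a) They divide the joint sum by $n$ and compute the marginals from all $n$ observations. The resulting function $\tilde\Delta_{n,h}$ equals $\Delta_{n,h}$ if $h=0$. If $h\ge1$, it is continuous with value $-h/n$ at the origin, so its norm for the weight $s^{-2}t^{-2}$ is infinite. Their proof analyzes its leading part
$$T_{n,h}=\frac1n\sum_{j=1}^{n-h}U_j\otimes V_{j+h}-\bar U\otimes\bar V .$$
Exchanging the three averages one at a time gives
$$\big(\mathrm E\|T_{n,h}-\Delta_{n,h}\|^2\big)^{1/2}\le\frac{5h\sigma_U\sigma_V}n,\qquad \sup_{s,t}|\tilde\Delta_{n,h}-\Delta_{n,h}|\le\frac{5h}n .$$
Both normalizations are $o(n)$. Thus Theorem 2.1 holds for $T_{n,h}$, and it holds for $\tilde\Delta_{n,h}$ whenever $\nu$ is finite. Taking for $\nu$ the counting measure on a finite set gives convergence of the finite-dimensional distributions of all three versions.

(b) They write the integral in (ii) over $[-\pi,\pi)^2$, against the random spectral measures of the sequences themselves. Their proof rescales these measures and integrates over $[-n\pi,n\pi)^2$, which leads to $\Lambda$. The unscaled integral cannot be the limit in general. Its variance is at most $\sup|K|^2\le4$, whereas Lemma 2.1(b) and Proposition 3.3 give
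$$\mathrm E\Lambda^2=\iint\big(|\tau-\tau'|^{-D_\xi}\big)^\circ\,|\tau-\tau'|^{-D_\eta}\,d\tau\,d\tau',$$
which tends to infinity as $D_\xi=D_\eta\uparrow\frac12$.

The continuous mapping theorem gives the limit of the empirical distance cross-covariance $\|\Delta_{n,h}\|^2$.

**Corollary 2.1.** *In case (i), $n\|\Delta_{n,h}\|^2\xrightarrow{\mathcal D}\|Z\|^2$. In case (ii),*
$$\frac{\|\Delta_{n,h}\|^2}{\rho_\xi(n)\rho_\eta(n)}\xrightarrow{\mathcal D}\|u_1\|^2\|v_1\|^2\Lambda^2 .$$

### 2.3. A non-central limit theorem for bilinear forms

Part (ii) rests on the next result. It requires neither stationarity nor a spectral representation, and the limiting kernels may be unbounded.

**Theorem 2.2.** *Let $p,q\in(1,\infty)$ with $1/p+1/q=1$. For each $n$, let $\alpha_n$ and $\beta_n$ be independent, centered, real Gaussian processes on $(0,1]$. Suppose that $\kappa_{\alpha_n}\to a$ in $L^p$ and $\kappa_{\beta_n}\to b$ in $L^q$. Then $\operatorname{cov}(\alpha_n,\beta_n)$ converges in distribution, and the limit law depends only on $a$ and $b$.*

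## 3. Outline of proofs and auxiliary results

Part (i) uses only that $\rho_\xi$ and $\rho_\eta$ are square-summable. By Lemma 2.1(a), we may then modify $U$ by any sequence whose autocovariance is small in $\ell^2$. The first proposition shows that such a modification can remove both the long memory and the infinite dimension.

**Proposition 3.1.** *Assume $\rho_\xi\in\ell^2$ and let $\delta>0$. On a suitable probability space there are a copy of $U$ and a centered sequence $U'$, jointly stationary with it, such that:*

- *$U'$ takes values in a finite-dimensional subspace of $\mathcal H$, has moments of all orders, and is $m$-dependent for some $m$;*
- *$\|c_{U-U'}\|_{\ell^2}\le\delta$ and $|c_{U'}|\le\sigma_U^2|\rho_\xi|$.*

For part (ii) we regard the observations as step functions on $(0,1]$. The second proposition shows that the kernels of their linear parts converge and, by (2.2), that the kernels of the remainders vanish.

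**Proposition 3.2.** *Let $\rho$ be an autocorrelation function with $\rho(k)=k^{-D}L(k)$ for $k\geq1$, where $D\in(0,1)$ and $L$ is slowly varying. Put $\rho_n(\tau,\tau')=\rho(\lceil n\tau\rceil-\lceil n\tau'\rceil)$. If $1\le p<1/D$, then*
$$\frac{\rho_n}{\rho(n)}\to|\tau-\tau'|^{-D}\qquad\text{and}\qquad\frac{\rho_n^2}{\rho(n)}\to0\qquad\text{in }L^p .$$

Theorem 2.2 now provides a limit law. To identify it, we may use any other Gaussian processes with the same limiting kernels. The last proposition constructs such processes directly from $Z_\xi$ and $Z_\eta$.

**Proposition 3.3.** *Let $p,q\in(1,\infty)$ satisfy $1/p+1/q=1$, $pD_\xi<1$ and $qD_\eta<1$. Then $K\in L^2(\mu_{D_\xi}\otimes\mu_{D_\eta})$. Moreover, there are processes $\alpha_n,\beta_n$ as in Theorem 2.2, with $a=|\tau-\tau'|^{-D_\xi}$ and $b=|\tau-\tau'|^{-D_\eta}$, such that $\operatorname{cov}(\alpha_n,\beta_n)\to-\Lambda$ in $L^2(P)$.*

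## Appendix A: Gaussian variables, regular variation and weak convergence

**(F1) Hermite polynomials.** The $H_r$, $r\ge0$, form an orthonormal basis for the standard normal law, with $H_1(x)=x$. If $\zeta,\zeta'$ are jointly Gaussian standard normal variables with correlation $\theta$, then $\mathrm E[H_r(\zeta)H_{r'}(\zeta')]=\theta^r1_{\{r=r'\}}$ (Pipiras and Taqqu, 2017, Propositions 5.1.1 and 5.1.3). By Cauchy–Schwarz, $|\mathrm E[F(\zeta)F'(\zeta')]|\le|\theta|$ for any centered complex functions $F,F'$ of $L^2$-norm at most $1$.

**(F2) Wick's formula.** The expectation of a product of centered, jointly Gaussian variables is the sum, over all partitions of the factors into pairs, of the product of the covariances of the pairs (Janson, 1997, Theorem 1.28).

**(F3) Regular variation.** Let $\rho(k)=k^{-D}L(k)$ with $D>0$ and $L$ slowly varying. Then $\rho(k)\to0$, and $\rho(k_n)/\rho(n)\to z^{-D}$ whenever $k_n/n\to z>0$. For each $D'>D$ there is $k_0$ such that $\rho(k)>0$ and $\rho(k)/\rho(n)\le2(n/k)^{D'}$ for $k_0\le k\le n$ (Bingham, Goldie and Teugels, 1987, Theorems 1.5.2 and 1.5.6).

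**(F4) $m$-dependent sequences.** Let $(W_j)$ be a centered, stationary, $m$-dependent sequence in $\mathbb R^d$ with finite third moments. Then $n^{-1/2}\sum_{j\le n}W_j$ converges in distribution, together with its second moments, to a centered, possibly degenerate Gaussian vector (Hoeffding and Robbins, 1948).

**(F5) Method of moments.** Suppose that real random variables $W_n$ satisfy $\mathrm EW_n^N\to m_N$ for all $N$, and that $m_{2l}\le M^l(2l)!$ for some $M$ and all $l$. Then $W_n$ converges in distribution to the unique law with moments $m_N$ (Billingsley, 1995, Section 30).

**(F6) Wasserstein distance.** For laws with finite second moment on a separable Hilbert space, let $d_2$ be the infimum of $(\mathrm E\|W-W'\|^2)^{1/2}$ over all couplings. This metric is complete. Convergence in $d_2$ is equivalent to weak convergence together with convergence of $\mathrm E\|\cdot\|^2$ (Villani, 2009, Theorems 6.9 and 6.18).

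## Appendix B: Proofs

**Proof of Lemma 2.1.** By independence,
$$\mathrm E\langle A_j\otimes B_j,A_l\otimes B_l\rangle=\mathrm E\langle A_j,A_l\rangle\;\mathrm E\langle B_j,B_l\rangle .$$
Hence $\mathrm E\|S_n(A,B)\|^2=\sum_{|k|<n}(1-|k|/n)\,c_A(k)c_B(k)$, and Cauchy–Schwarz gives (a). The same factorization for $A^\circ$ and $B$, followed by Hölder's inequality, gives (b). $\square$

**Proof of Theorem 2.2.** The process $\alpha_n^\circ$ is Gaussian, and its kernel $a_n$ tends to $a^\circ$ in $L^p$. Write $b_n=\kappa_{\beta_n}$. By Fubini's theorem and independence,
$$\mathrm E\big[\operatorname{cov}(\alpha_n,\beta_n)^N\big]=\int_{(0,1]^N}\mathrm E\Big[\prod_{j=1}^N\alpha_n^\circ(\tau_j)\Big]\,\mathrm E\Big[\prod_{j=1}^N\beta_n(\tau_j)\Big]\,d\tau .$$
This vanishes for odd $N$. For $N=2l$, by (F2), it equals
$$\sum_{\Pi,\Pi'}\int_{(0,1]^{2l}}a_n^{\Pi}\,b_n^{\Pi'}\,d\tau,\qquad\text{where }\ \kappa^\Pi(\tau)=\prod_{\{j,j'\}\in\Pi}\kappa(\tau_j,\tau_{j'})$$
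and $\Pi,\Pi'$ range over the $(2l-1)!!$ pairings of $\{1,\dots,2l\}$.

The factors of $\kappa^\Pi$ depend on disjoint sets of variables. Therefore $\|\kappa^\Pi\|_p=\|\kappa\|_p^l$, and exchanging one factor at a time shows that $\kappa\mapsto\kappa^\Pi$ is continuous from $L^p$ to $L^p((0,1]^{2l})$. The same is true for $q$. By Hölder's inequality, the $2l$-th moment converges to
$$m_{2l}=\sum_{\Pi,\Pi'}\int(a^\circ)^\Pi\,b^{\Pi'}\le\big((2l-1)!!\big)^2\big(\|a^\circ\|_p\|b\|_q\big)^l\le(2l)!\,\big(\|a^\circ\|_p\|b\|_q\big)^l .$$
These limits depend only on $a$ and $b$, and (F5) completes the proof. $\square$

**Proof of Proposition 3.1.** Write $\rho=\rho_\xi$ and $\rho'(k)=(1-|k|/m)_+\,\rho(k)$, so that $\|\rho-\rho'\|_{\ell^2}\to0$ as $m\to\infty$. Let $g,g_m\in L^2[-\pi,\pi]$ be the real, even functions with Fourier coefficients $\rho$ and $\rho'$. Then
$$g_m(\lambda)=\frac1m\mathrm E\Big|\sum_{j=1}^m\xi_je^{ij\lambda}\Big|^2\ge0,$$
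and so $g\ge0$, since $g_m\to g$ in $L^2$.

Let $(b_l)$ and $(b_l')$ be the Fourier coefficients of $\sqrt g$ and $\sqrt{g_m}$. They are real, even and square-summable. With i.i.d. standard normal variables $\varepsilon_l$, put
$$\xi_j=\sum_{l\in\mathbb Z}b_{j-l}\,\varepsilon_l,\qquad \xi_j'=\sum_{l\in\mathbb Z}b'_{j-l}\,\varepsilon_l .$$
By Parseval's identity, these Gaussian sequences have autocovariances $\rho$ and $\rho'$. Thus the first is a copy of $\xi$, and the second has variance $1$ and is $m$-dependent. Their cross-covariance $\gamma$ is the even sequence of Fourier coefficients of $\sqrt{gg_m}$. Since $\sqrt{gg_m}$ lies between $g$ and $g_m$, Parseval's identity also gives
$$\|\rho-\gamma\|_{\ell^2}\le\|\rho-\rho'\|_{\ell^2}.$$

Define $U_j'=\sum_{r=1}^Ru_rH_r(\xi_j')$. This sequence is centered and $m$-dependent, has all moments, and lies in the span of $u_1,\dots,u_R$. By (F1), $|c_{U'}|\le\sigma_U^2|\rho|$ and
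$$c_{U-U'}=\sum_{r\le R}\|u_r\|^2\big(\rho^r-2\gamma^r+(\rho')^r\big)+\sum_{r>R}\|u_r\|^2\rho^r .$$
Using $|x^r-y^r|\le r|x-y|$ on $[-1,1]$, we obtain
$$\|c_{U-U'}\|_{\ell^2}\le3R\,\sigma_U^2\,\|\rho-\rho'\|_{\ell^2}+\|\rho\|_{\ell^2}\sum_{r>R}\|u_r\|^2 .$$
The right-hand side is at most $\delta$ if we choose first $R$ and then $m$ large enough. $\square$

**Proof of Proposition 3.2.** By (F3), both limits hold pointwise for $\tau\ne\tau'$. Choose $D'\in(D,1/p)$. The bound in (F3) extends to
$$\frac{|\rho(k)|}{\rho(n)}\le M\Big(\frac n{|k|+1}\Big)^{D'},\qquad |k|\le n,\quad n\ge k_0,$$
for some constant $M$. Indeed, for $|k|<k_0$ it suffices to use $|\rho(k)|\le1$ and the bound at $k_0$. Since $|\lceil n\tau\rceil-\lceil n\tau'\rceil|+1\ge n|\tau-\tau'|$ and $\rho_n^2\le|\rho_n|$, both sequences are dominated by $M|\tau-\tau'|^{-D'}\in L^p$. Dominated convergence applies. $\square$

**Proof of Proposition 3.3.** Let $\epsilon=1/n$ and
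$$\alpha_n(\tau)=\int e^{i\tau x-\epsilon|x|/2}\,Z_\xi(dx),\qquad\beta_n(\tau)=\int e^{i\tau y-\epsilon|y|/2}\,Z_\eta(dy).$$
These are independent, centered, real, stationary Gaussian processes. They are continuous in mean square, and we take measurable versions. By the Gamma integral, their covariance at lag $z$ is
$$\int e^{izx-\epsilon|x|}\,\mu_D(dx)=\frac{\operatorname{Re}\,(\epsilon-iz)^{-D}}{\cos(\pi D/2)},$$
with $D=D_\xi$ and $D=D_\eta$, respectively. For $z\neq0$ this tends to $|z|^{-D}$, and its modulus is at most $|z|^{-D}/\cos(\pi D/2)$. Hence the kernels converge to $a$ in $L^p$ and to $b$ in $L^q$.

The product $\alpha_n(\tau)\beta_n(\tau')$ is the image under $I$ of $e^{i(\tau x+\tau'y)-\epsilon(|x|+|y|)/2}$. Being a bounded linear map, $I$ commutes with integration over $\tau$ and $\tau'$. As $\int_0^1e^{i\tau x}d\tau=(e^{ix}-1)/(ix)$, we get
$$\operatorname{cov}(\alpha_n,\beta_n)=-I(K_n),\qquad K_n(x,y)=K(x,y)\,e^{-\epsilon(|x|+|y|)/2}.$$
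By Lemma 2.1(b) and the isometry, the functions $K_n$ are bounded in $L^2(\mu_{D_\xi}\otimes\mu_{D_\eta})$. Monotone convergence shows that $K$ belongs to this space, and dominated convergence that $K_n\to K$ in it. Thus $I(K_n)\to\Lambda$ in $L^2(P)$. $\square$

**Proof of Theorem 2.1.** By independence and stationarity, $(X_j,Y_{j+h})_j$ has the same law as $(X_j,Y_j)_j$. So $\Delta_{n,h}$ has the law of $\Delta_{n-h,0}$. The normalizations at $n$ and $n-h$ are asymptotically equal, and we may assume $h=0$.

*Part (i).* Here $\rho_\xi,\rho_\eta\in\ell^2$. Cauchy–Schwarz, applied after removing finitely many terms, gives $\sum_{|k|<n}|\rho_\xi(k)|=o(\sqrt n)$. By (2.2), $\mathrm E\|\bar U\|^2=o(n^{-1/2})$, and the same holds for $\bar V$. Hence
$$\mathrm E\|\sqrt n\,\bar U\otimes\bar V\|^2=n\,\mathrm E\|\bar U\|^2\,\mathrm E\|\bar V\|^2\to0 .$$
By (2.1) it remains to consider $S_n=S_n(U,V)$.

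Given $\delta>0$, construct $(U,U')$ and $(V,V')$ by Proposition 3.1, independently of each other. Then
$$S_n-S_n(U',V')=S_n(U-U',V)+S_n(U',V-V').$$
By Lemma 2.1(a) and (2.2), this difference has second moment at most $M\delta$, where $M$ depends on neither $n$ nor $\delta$. The sequence $U_j'\otimes V_j'$ lies in a finite-dimensional space and satisfies the assumptions of (F4). So $S_n(U',V')$ converges in $d_2$ to a centered Gaussian element $Z_\delta$, and
$$\limsup_{n\to\infty}d_2(S_n,Z_\delta)\le\sqrt{M\delta}.$$
Since $\delta$ is arbitrary, the laws of $S_n$ form a Cauchy sequence, and by (F6) they converge in $d_2$ to the law of some $Z$. Moreover $d_2(Z,Z_\delta)\le\sqrt{M\delta}$. Every continuous real-linear functional of $Z$ is therefore a limit in law of centered normal variables, so $Z$ is centered Gaussian.

Convergence in $d_2$ implies that the covariance function of $S_n$ converges to that of $Z$ in $L^2(\nu^{\otimes4})$. We have
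$$\mathrm E\big[S_n(s,t)\overline{S_n(s',t')}\big]=\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\mathrm E\big[f_{s,t}(X_1,Y_1)\overline{f_{s',t'}(X_{k+1},Y_{k+1})}\big].$$
By independence and (F1), the $k$-th expectation has modulus at most $|\rho_\xi(k)\rho_\eta(k)|$, which is summable. The sum thus converges pointwise to the first series in (i). The same argument without complex conjugation gives the second series.

*Part (ii).* The exponents
$$p=\frac{D_\xi+D_\eta}{D_\xi},\qquad q=\frac{D_\xi+D_\eta}{D_\eta}$$
are conjugate and satisfy $pD_\xi=qD_\eta<1$. For large $n$, define step processes on $(0,1]$ by
$$U^{(n)}(\tau)=\frac{U_{\lceil n\tau\rceil}}{\sqrt{\rho_\xi(n)}},\qquad \xi^{(n)}(\tau)=\frac{\xi_{\lceil n\tau\rceil}}{\sqrt{\rho_\xi(n)}},$$
and define $V^{(n)},\eta^{(n)}$ in the same way with $\rho_\eta(n)$. By (2.1), the normalized statistic in (ii) equals
$$\begin{aligned}\operatorname{cov}(U^{(n)},V^{(n)})={}&\operatorname{cov}(\xi^{(n)},\eta^{(n)})\;u_1\otimes v_1\\&+\operatorname{cov}\big(U^{(n)}-u_1\xi^{(n)},\,V^{(n)}\big)+\operatorname{cov}\big(u_1\xi^{(n)},\,V^{(n)}-v_1\eta^{(n)}\big).\end{aligned}$$

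By (2.2) and Proposition 3.2, the kernel of $U^{(n)}-u_1\xi^{(n)}$ tends to $0$ in $L^p$, while that of $V^{(n)}$ is bounded in $L^q$. Likewise, the kernel of $u_1\xi^{(n)}$ is bounded in $L^p$, while that of $V^{(n)}-v_1\eta^{(n)}$ tends to $0$ in $L^q$. By Lemma 2.1(b), the last two terms tend to $0$ in mean square.

Finally, by Proposition 3.2, the kernels of $\xi^{(n)}$ and $\eta^{(n)}$ have the same limits in $L^p$ and $L^q$ as those of the processes in Proposition 3.3. Theorem 2.2 therefore gives $\operatorname{cov}(\xi^{(n)},\eta^{(n)})\xrightarrow{\mathcal D}-\Lambda$, and (ii) follows by Slutsky's lemma. For $G_1=\mathrm{id}$ we have $u_1(s)=\mathrm E[\xi_1e^{is\xi_1}]=ise^{-s^2/2}$, and likewise for $v_1$ when $G_2=\mathrm{id}$. $\square$
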